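\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\ED}{{\mathcal E}^{D}}

\title{\bf Fundamental solutions for the Dirac equation in general FLRW spacetimes and classification of the models with a closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the retarded fundamental solution of the Dirac operator with an arbitrary scale factor and an arbitrary time-dependent mass as an integral transform of the massless Minkowski propagator, and we find all models in which it has a closed form for every value of the mass parameter. If an associated two-dimensional metric has constant curvature, the kernel is given by hypergeometric or Bessel functions. In every other model, for all but countably many values of the parameter, the tail of the fundamental solution is differentially transcendental in the spatial distance. For the scale factor $t^\ell$ and any constant nonzero mass, a closed form exists exactly when $\ell=0$ or $\ell=1$.

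\medskip
\noindent
{\bf Keywords\,\,} Dirac equation $\cdot$ FLRW models $\cdot$ fundamental solution $\cdot$ differential transcendence $\cdot$ differential Galois theory
\end{abstract}

\section{Introduction. Main results}

Explicit formulas in position space are among the main tools for studying spin-$\frac12$ fields in the Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetimes. The fundamental solution of the Dirac operator in the de~Sitter spacetime was written as an integral transform with a hypergeometric kernel by Yagdjian \cite{Y20}. Yagdjian and Galstian \cite{YG} did the same for the scale factor $t^\ell$, $\ell\ne1$, provided that the mass decays as $m/t$. The Feynman propagator for a mass of this kind had been computed by Koksma and Prokopec \cite{KP}. The formulas of \cite{Y20,YG} have since been applied to Huygens' principle \cite{Y21}, to self-interacting fields \cite{GY}, and to spherical waves \cite{Y26}. For a constant mass, separated solutions are known for several scale factors \cite{BD}, and Cot\u aescu \cite{Cot} expressed the propagators for a general scale factor as momentum integrals of the modes. These results leave open which models have a formula like that of \cite{YG}, and in particular whether a particle of constant mass in the radiation or matter dominated universe has one. In the present paper we remove the restrictions on the scale factor and the mass, and we answer both questions.

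Let $I\subseteq\R$ be an open interval, and let $a>0$ and $\nu$ be smooth real functions on $I$. In the spacetime with the metric $dt^2-a^2(t)\,dx^2$, $x\in\R^3$, we consider the Dirac operator with the mass $m\nu(t)$,
\begin{equation}\label{DO}
{\mathscr D}:=i\gamma^0\partial_t+\frac{i}{a(t)}\sum_{j=1}^3\gamma^j\partial_{x_j}+i\frac{3\dot a(t)}{2a(t)}\gamma^0-m\nu(t){\mathbb I}_4,\qquad m\in\C .
\end{equation}
Here, with the Pauli matrices $\sigma^j$,
\[
\gamma^0=\begin{pmatrix}{\mathbb I}_2&0\\0&-{\mathbb I}_2\end{pmatrix},\qquad
\gamma^j=\begin{pmatrix}0&\sigma^j\\-\sigma^j&0\end{pmatrix},\qquad \alpha^j:=\gamma^0\gamma^j .
\]
The operator of \cite{YG} corresponds to $a=t^\ell$, $\nu=1/t$, and a constant mass corresponds to $\nu=1$. Let $\phi$ be a primitive of $1/a$. For $t\ge t_0$ we write
\[
\tau=\phi(t),\qquad b=\phi(t_0),\qquad T=\tau-b,\qquad M(\tau):=a(t)\nu(t).
\]
The retarded fundamental solution ${\mathcal E}_+(x,t;x_0,t_0;m)$ is the unique distribution such that
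\[
{\mathscr D}{\mathcal E}_+=\delta(x-x_0)\delta(t-t_0){\mathbb I}_4,\qquad
\operatorname{supp}{\mathcal E}_+\subseteq\{|x-x_0|\le\phi(t)-\phi(t_0)\}.
\]
Let ${\mathcal W}(x,r)$, $r\in\R$, solve ${\mathcal W}_{rr}=\Delta{\mathcal W}$, ${\mathcal W}(x,0)=0$, ${\mathcal W}_r(x,0)=\delta(x)$. Then $\ED:=(\partial_r-\alpha\cdot\nabla){\mathcal W}$ is the massless Dirac propagator in the Minkowski spacetime.

For $|r|\le T$ put $\xi=(T+r)/2$ and $\eta=(T-r)/2$. Define $K_1(\xi,\eta)=\frac12M(b+\xi)$ and, for $j\ge1$,
\[
K_{2j}=\int_0^\xi M(b+s+\eta)K_{2j-1}(s,\eta)\,ds,\qquad
K_{2j+1}=\int_0^\eta M(b+\xi+s)K_{2j}(\xi,s)\,ds .
\]
The kernel function is
\begin{equation}\label{Kdef}
K(r,\tau;b;m):=\sum_{n\ge1}(-im)^nK_n,\qquad
{\mathcal K}(r):=\begin{pmatrix}K(r,\tau;b;m){\mathbb I}_2&0\\0&K(r,\tau;b;-m){\mathbb I}_2\end{pmatrix}.
\end{equation}

\begin{theorem}\label{T1}
For all $a$ and $\nu$ the kernel $K$ is smooth for $|r|\le\tau-b$ and entire in $m$. The fundamental solution of the Cauchy problem, ${\mathscr D}\,{\mathcal U}=0$ for $t>t_0$, ${\mathcal U}(x,t_0;t_0)=\delta(x){\mathbb I}_4$, is
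\[
{\mathcal U}(x,t;t_0)=\Big(\frac{a(t_0)}{a(t)}\Big)^{3/2}\Big(\ED(x,T)+\int_{-T}^T{\mathcal K}(r)\,\ED(x,r)\,dr\Big).
\]
The retarded fundamental solution equals $-i\,{\mathcal U}(x-x_0,t;t_0)\gamma^0$ for $t\ge t_0$ and vanishes for $t<t_0$.
\end{theorem}

The series can be summed under the following condition:
\begin{equation}\label{CC}
M\ \text{has no zeros, and}\ N:=1/M\ \text{satisfies}\ N''=cN\ \text{with a constant}\ c\in\R .
\end{equation}
For $M$ without zeros this says that $\kappa:=N'^2-NN''=(\ln|M|)''/M^2$ is constant, that is, the metric $M^2(\tau)(d\tau^2-dr^2)$ has constant curvature. For a constant mass it reads $\ddot a=\kappa a$. Put $s_c(\xi)=\sinh(\sqrt c\,\xi)/\sqrt c$, with $s_0(\xi)=\xi$. If $\kappa\neq0$, we set, with the hypergeometric function $F$,
\[
f_0(\zeta)=F\Big(\frac{im}{\sqrt\kappa},-\frac{im}{\sqrt\kappa};1;-\kappa\zeta\Big),\qquad
f_1(\zeta)=F\Big(1+\frac{im}{\sqrt\kappa},1-\frac{im}{\sqrt\kappa};2;-\kappa\zeta\Big).
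\]
If $\kappa=0$, we set $f_0(\zeta)=J_0(2m\sqrt\zeta)$ and $f_1(\zeta)=J_1(2m\sqrt\zeta)/(m\sqrt\zeta)$.

\begin{theorem}\label{T2}
If \eqref{CC} holds, then, with $\zeta=M(b)M(\tau)s_c(\xi)s_c(\eta)$,
\begin{equation}\label{closed}
K(r,\tau;b;m)=-\frac{im}2M(b+\xi)f_0(\zeta)-\frac{m^2}2M(b)M(\tau)s_c(\xi)f_1(\zeta).
\end{equation}
\end{theorem}

The models of \cite{Y20,YG} belong to the case $c=0$. The theorem also covers a constant mass with $a=\cosh t$, $\sinh t$, $\sin t$, and the exponent $\ell=1$ excluded in \cite{YG}. For example, if $a=t$, $\nu=1$, and $d^2=t^2+t_0^2-2tt_0\cosh r$, then
\[
K=-\frac{m\sqrt{tt_0}}2\Big(ie^{r/2}J_0(md)+\frac{te^{r/2}-t_0e^{-r/2}}{d}J_1(md)\Big).
\]

Our main result is that there are no further models with a closed form, even in a very wide sense of this term. We call a smooth scalar or matrix function of $\rho$ {\it differentially algebraic} if there is an open interval on which each of its entries $u$ satisfies an equation ${\mathcal P}(\rho,u,u',\dots,u^{(n)})=0$, where ${\mathcal P}\ne0$ is a polynomial with complex coefficients. The elementary, Bessel, hypergeometric, Heun, and Painlev\'e functions have this property with respect to their argument. So does every function obtained from them by finitely many algebraic operations, compositions, inversions, differentiations, and indefinite integrations (see, e.g., \cite{Rubel}). The {\it tail} of the fundamental solution is the smooth function
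\[
\rho\longmapsto{\mathcal E}_+\big(x_0+(\rho,0,0),t;x_0,t_0;m\big),\qquad 0<\rho<T .
\]
When we ask whether the tail is differentially algebraic, the equations may depend on $t$, $t_0$, and $m$ in an arbitrary way.

\begin{theorem}\label{T3}
Let $\nu\not\equiv0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] For uncountably many $m\in\C$ the tail is differentially algebraic for all $t>t_0$.
\item[(ii)] For every $m\in\C$ the tail is differentially algebraic for all $t>t_0$.
\item[(iii)] Condition \eqref{CC} holds, and hence the kernel is given by \eqref{closed}.
\end{itemize}
In particular, for a constant mass these statements hold if and only if $\ddot a/a$ is constant.
\end{theorem}

One nonzero value of $m$ does not suffice in (i), see Remark~\ref{Rex}. For the power type models, however, there are no exceptional masses.

\begin{theorem}\label{T4}
Let $a=t^\ell$ and $\nu=t^{-q}$, where $t>0$ and $\ell,q\in\R$, and let $m\ne0$. If $q=1$, or $q=\ell$, or $\ell=1$, then the kernel is given by \eqref{closed}. In all other cases the tail is not differentially algebraic for almost every pair $t>t_0$.
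\end{theorem}

Thus, for a constant nonzero mass in the radiation dominated ($\ell=1/2$) or Einstein--de~Sitter ($\ell=2/3$) universe, the series \eqref{Kdef} cannot be replaced by a finite expression of the kind listed above. Representations by other series, or by definite integrals depending on $r$, are not excluded.

Theorems~\ref{T1} and \ref{T2} are proved in Sections~\ref{S2} and \ref{S3} by adapting known ideas. The series \eqref{Kdef} is the kernel of a transformation operator for a one-dimensional Dirac system \cite{Mar}, and for constant $M$ it is Feynman's sum over zigzag paths \cite{FH}. Formula \eqref{closed} reflects the fact that spinor Green functions on spaces of constant curvature are hypergeometric \cite{Cam,Muck}; here only the auxiliary two-dimensional metric needs to have constant curvature.

The proof of Theorem~\ref{T3} takes three steps. In Section~\ref{S4} we let $m\to+\infty$ and convert a differential equation for the tail into an identity for the WKB series of the modes. In Section~\ref{S5} we deduce from this identity that the WKB coefficients, differentiated twice in the momentum, can be integrated in time algebraically. This step uses a version of the alternative of Cassidy and Singer \cite{CS} for equations with a parameter. In Section~\ref{S6} we show that the conditions on the coefficients of orders zero and two already force \eqref{CC}.

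\section{Solution of the Cauchy problem}\label{S2}

\subsection{Proof of Theorem~\ref{T1}}

Let $n_1=\lfloor n/2\rfloor$ and $n_2=\lfloor(n-1)/2\rfloor$. After rescaling the variables of integration, $K_n$ equals $\frac12\xi^{n_1}\eta^{n_2}$ times an integral over a product of two simplices of total volume $1/(n_1!\,n_2!)$. The integrand is a product of $n$ factors $M(b+s\xi+s'\eta)$ with $s,s'\in[0,1]$. Hence, on compact sets, any fixed derivative of $K_n$ is bounded by $C^n/(n_1!\,n_2!)$. This proves that $K$ is smooth and entire in $m$. The same estimate for complex arguments shows that $K$ is real analytic if $M$ is.

Let $P$ and $Q$ be the even and odd parts of $K$ with respect to $m$, so that ${\mathcal K}=P+Q\gamma^0$. They solve the Goursat problem
\begin{equation}\label{G}
P_\xi=-imM(\tau)Q,\qquad Q_\eta=-imM(\tau)P,\qquad P|_{\xi=0}=0,\qquad Q|_{\eta=0}=-\frac{im}2M(\tau),
\end{equation}
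where $\tau=b+\xi+\eta$, $\partial_\xi=\partial_\tau+\partial_r$, and $\partial_\eta=\partial_\tau-\partial_r$. Iteration of the corresponding Volterra equations shows that the solution of \eqref{G} is unique.

Denote $V=\ED(T)+\int_{-T}^T(P+Q\gamma^0)\ED\,dr$. We have $\alpha\cdot\nabla\ED=-\partial_r\ED$, and $\gamma^0$ anticommutes with $\alpha\cdot\nabla$. Integration by parts gives
\begin{align*}
(\partial_\tau+\alpha\cdot\nabla)V
&=2P|_{r=-T}\,\ED(-T)+2Q|_{r=T}\,\gamma^0\ED(T)+\int_{-T}^T\big(P_\xi+Q_\eta\gamma^0\big)\ED\,dr\\
&=-imM\gamma^0V .
\end{align*}
Since
\[
{\mathscr D}(a^{-3/2}V)=ia^{-5/2}\gamma^0(\partial_\tau+\alpha\cdot\nabla+imM\gamma^0)V,
\]
we obtain ${\mathscr D}\,{\mathcal U}=0$. The initial condition and the inclusion for the support follow from those for $\ED$. Finally, the jump of ${\mathcal E}_+$ at $t=t_0$ is $-i\gamma^0\delta(x-x_0)$, and it produces the required source. \qed

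\begin{remark}
The same computation applies with $e^{-irH}$ in place of $\ED$, where $H$ is any self-adjoint operator anticommuting with $\gamma^0$. Therefore the kernels \eqref{Kdef} and \eqref{closed} also give the propagators of the closed and open FLRW models.
\end{remark}

\subsection{The tail and the kernel}

We use two standard facts. First, a smooth solution of an algebraic differential equation is analytic on some subinterval. Indeed, among the equations valid on subintervals choose one of least order and then of least degree, and solve it for the highest derivative near a point where the implicit function theorem applies.

Second, an element $u$ of a differential field of characteristic zero is annihilated by a nonzero differential polynomial over $\Q$ if and only if $\Q(u,u',\dots)$ has finite transcendence degree over $\Q$. Such elements form a field that is closed under taking derivatives and primitives. An analytic differentially algebraic function is such an element, since its equation involves only $\rho$ and finitely many complex numbers. For ${\mathcal P}\in\Q[X_0,X_1,\dots]$ we write ${\mathcal P}[u]={\mathcal P}(u,\partial_ru,\dots)$.

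\begin{lemma}\label{Ltail}
For given $t>t_0$ and $m$, the tail is differentially algebraic if and only if the pair ${\mathcal K}(\rho)$, ${\mathcal K}(-\rho)$, $0<\rho<T$, is differentially algebraic.
\end{lemma}

\begin{proof}
For $x\ne0$ we have ${\mathcal W}=(\delta(r-|x|)-\delta(r+|x|))/(4\pi|x|)$. Hence at $x=(\rho,0,0)$, $0<\rho<T$,
\[
V=-\frac1{4\pi\rho}\,\partial_\rho\big({\mathcal K}(\rho)+{\mathcal K}(-\rho)\big)-\partial_\rho\Big(\frac{{\mathcal K}(\rho)-{\mathcal K}(-\rho)}{4\pi\rho}\Big)\alpha^1 .
\]
The first term is block diagonal and the second one is block off-diagonal. Thus the even and odd parts of ${\mathcal K}$ are recovered from the tail by quadratures. It remains to apply the two facts above.
\end{proof}

\section{Kernels in the case of constant curvature. Proof of Theorem~\ref{T2}}\label{S3}

The differentiation formulas and the differential equations for $F$ and $J_0$ give
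\begin{equation}\label{f01}
\frac{df_0}{d\zeta}=-m^2f_1,\qquad (1+\kappa\zeta)\frac{d(\zeta f_1)}{d\zeta}=f_0 .
\end{equation}
Next,
\[
N(b)N(b+\xi+\eta)=N(b+\xi)N(b+\eta)-\kappa s_c(\xi)s_c(\eta).
\]
Indeed, both sides solve $y''=cy$ in each of the variables $\xi,\eta$, and they agree at the origin together with their derivatives $\partial_\xi$, $\partial_\eta$, $\partial_\xi\partial_\eta$. Consequently,
\begin{equation}\label{add}
1+\kappa\zeta=\frac{N(b+\xi)N(b+\eta)}{N(b)N(\tau)}>0,
\end{equation}
so that $f_0(\zeta)$ and $f_1(\zeta)$ are analytic for $\xi,\eta\ge0$. Since Wronskians of solutions of $y''=cy$ are constant,
\[
\partial_\eta\frac{s_c(\eta)}{N(\tau)}=\frac{N(b+\xi)}{N^2(\tau)},\qquad
\partial_\xi\frac{s_c(\xi)}{N(\tau)}=\frac{N(b+\eta)}{N^2(\tau)} .
\]
Let $Q$ and $P$ now denote the first and the second term of \eqref{closed}. They take the boundary values in \eqref{G}. By \eqref{f01} and \eqref{add},
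\begin{align*}
Q_\eta&=\frac{im^3}2\,\frac{s_c(\xi)f_1}{N(b)N^2(\tau)}=-imM(\tau)P,\\
P_\xi&=-\frac{m^2}2\,\frac{N(b+\eta)}{N(b)N^2(\tau)}\,\frac{d(\zeta f_1)}{d\zeta}
=-\frac{m^2}2\,\frac{f_0}{N(\tau)N(b+\xi)}=-imM(\tau)Q .
\end{align*}
The theorem follows from the uniqueness in \eqref{G}. \qed

\medskip
Together with Lemma~\ref{Ltail} this proves (iii)$\Rightarrow$(ii) in Theorem~\ref{T3}, and (ii)$\Rightarrow$(i) is trivial.

\section{Asymptotics of the kernel for large mass}\label{S4}

From here until the end of Subsection~\ref{SS62} we assume (i) of Theorem~\ref{T3}. We work in an arbitrary open interval $I_0\subseteq\phi(I)$ on which $M>0$ and $M'\ne0$. A prime denotes $\partial_\tau$.

\subsection{An equation independent of the mass}

\begin{lemma}\label{Lbaire}
After shrinking $I_0$, the function $M$ is analytic on $I_0$, and there are $b\in I_0$, an open rectangle ${\mathcal O}\subset\{(r,\tau):\tau\in I_0,\ |r|<\tau-b\}$, and a nonzero ${\mathcal P}\in\Q[X_0,X_1,\dots]$ such that
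\begin{equation}\label{ADE}
{\mathcal P}[K(r,\tau;b;m)]=0\qquad\text{for all }(r,\tau)\in{\mathcal O},\ m\in\C .
\end{equation}
\end{lemma}

\begin{proof}
Take $m$ as in (i). For a nonzero ${\mathcal P}$ and a nondegenerate segment $J$ with rational ends, consider the pairs $b<\tau$ in $I_0$ such that $J\subseteq[-T,T]$ and ${\mathcal P}[K]=0$ on $J$. These countably many relatively closed sets cover all pairs, by Lemma~\ref{Ltail}. By Baire's theorem one of them contains an open rectangle with rational vertices. The same ${\mathcal P}$, $J$, and rectangle occur for uncountably many $m$. As ${\mathcal P}[K]$ is entire in $m$, we obtain \eqref{ADE}.

Letting $m\to0$, we see that the lowest homogeneous part of ${\mathcal P}$ annihilates $M((\tau+b+r)/2)$. Hence $M$ is analytic on a subinterval of $I_0$. We replace $I_0$ by this subinterval and repeat the first argument.
\end{proof}

We fix $b$, ${\mathcal O}$, and ${\mathcal P}$.

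\subsection{The WKB series}

Let $m>0$ and $h=i/m$. For $k\in\R$ set
\[
\psi_\pm(k,\tau)=e^{kT/h}+\int_{-T}^TK(r,\tau;b;\pm m)e^{kr/h}\,dr,\qquad \psi=(\psi_+,\psi_-)^{\top}.
\]
The computation of Section~\ref{S2}, with $imk\sigma^1$, $\sigma^3$, $e^{-imkr}(1,1)^\top$ in place of $\alpha\cdot\nabla$, $\gamma^0$, $\ED$, gives the mode equation
\begin{equation}\label{mode}
h\psi'=L\psi,\qquad L=\begin{pmatrix}M&k\\k&-M\end{pmatrix},
\end{equation}
and $\psi(k,b)=(1,1)^\top$. Denote $E=\sqrt{k^2+M^2}$. The Riccati equation
\begin{equation}\label{ric}
hw'=k-2Mw-kw^2
\end{equation}
for the ratio $\psi_-/\psi_+$ has the formal solution $w=\sum_{j\ge0}h^jw_j$, where
\[
w_0=\frac k{E+M},\qquad -2Ew_j=w_{j-1}'+k\sum_{l=1}^{j-1}w_lw_{j-l}.
\]
Put $\omega=M+kw=\sum h^j\omega_j$, so that $\omega_0=E$. A tilde denotes the substitution $h\mapsto-h$. We introduce the formal series
\[
c_+=\frac{1+\tilde w}{1+w\tilde w}\Big|_{\tau=b},\qquad
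c_-=\frac{1-w}{1+w\tilde w}\Big|_{\tau=b},\qquad
S=\sum_{j\ge0}h^jS_j=\int_b^\tau\omega\,d\tau+h\ln c_+ .
\]
The logarithm is defined because $|w_0|<1$.

The function $\partial_kS_0=\int_b^\tau kE^{-1}d\tau$ has a positive derivative in $k$ and maps $\R$ onto $(-T,T)$. Thus, for $|r|<T$, the phase $S_0-kr$ has exactly one critical point. It is nondegenerate, and the critical value is $\Phi(r,\tau)=\int_b^\tau M^2E^{-1}d\tau>0$. For a power series $f$ in $h$ with coefficients analytic in $(k,r,\tau)$ near the critical points, we write the formal stationary phase expansion \cite[Sec.~7.7]{Hor} as
\[
\int e^{(S-kr)/h}f\,dk\sim m^{-1/2}e^{\Phi/h}\,{\mathcal I}[f].
\]
Here ${\mathcal I}[f]$ is a power series in $h$ with coefficients analytic in $(r,\tau)$, and ${\mathcal I}[1]$ is invertible. The map ${\mathcal I}$ is linear over the series independent of $k$. Integration by parts gives
\begin{equation}\label{ibp}
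{\mathcal I}\big[h\,\partial_kf+(\partial_kS-r)f\big]=0 .
\end{equation}

\begin{lemma}\label{Las}
There are power series $B_\pm$ in $h$ such that in ${\mathcal O}$, as $m\to+\infty$,
\begin{align*}
2\pi K(r,\tau;b;m)&\sim m^{1/2}\big(e^{\Phi/h}{\mathcal I}[1]+e^{-\Phi/h}B_+\big),\\
2\pi K(r,\tau;b;-m)&\sim m^{1/2}\big(e^{\Phi/h}{\mathcal I}[w]+e^{-\Phi/h}B_-\big).
\end{align*}
These expansions can be differentiated in $r$ any number of times.
\end{lemma}

\begin{proof}
By induction, $w_j$ and all its $\tau$-derivatives are symbols of order $-j$ in $k\in\R$, locally uniformly in $\tau$. Truncate $w$ after the term $h^nw_n$, and form $\omega$ and $c_\pm$ from the truncated sum. Then \eqref{ric} holds with the error $O(m^{-n-1}(1+|k|)^{-n})$. The vector
\[
c_+\exp\Big(\frac1h\int_b^\tau\omega\,d\tau\Big)\begin{pmatrix}1\\w\end{pmatrix}
+c_-\exp\Big(-\frac1h\int_b^\tau\tilde\omega\,d\tau\Big)\begin{pmatrix}-\tilde w\\1\end{pmatrix}
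\]
equals $(1,1)^\top$ at $\tau=b$. Its two terms are $e^{\pm S_0/h}$ times symbols of order zero, which depend smoothly on $1/m$ near $1/m=0$. It solves \eqref{mode} with an error of the same size as in \eqref{ric}. The evolution of \eqref{mode} is unitary, so by Duhamel's formula this vector differs from $\psi$ by $O(m^{-n}(1+|k|)^{-n})$.

For $|r|<T$ we have $2\pi K(r,\tau;b;\pm m)=m\int e^{-kr/h}\psi_\pm\,dk$ in the sense of distributions. If $n\ge j+2$, the difference just estimated contributes $O(m^{1+j-n})$ to the $j$-th derivative in $r$. The two main terms have the phases $\pm S_0-kr$ with the critical values $\pm\Phi$. For large $|k|$ the derivatives of these phases are bounded away from zero, since $|r|<T$. By integration by parts that region contributes $O(m^{-\infty})$. We apply the stationary phase formula to the rest. As $n$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{Lratio}
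The series $Z={\mathcal I}[w]/{\mathcal I}[1]$ satisfies ${\mathcal Q}[Z]=0$ for some nonzero ${\mathcal Q}\in\Q[X_0,X_1,\dots]$.
\end{lemma}

\begin{proof}
Let $n=\deg{\mathcal P}$. Substituting either expansion of Lemma~\ref{Las} in \eqref{ADE}, we get $\sum_{|j|\le n}e^{j\Phi/h}C_j\sim0$, where the $C_j$ are series in descending powers of $m^{1/2}$. A nonzero trigonometric polynomial in $m\Phi$ does not tend to zero as $m\to\infty$. Hence all $C_j$ vanish. The equality $C_n=0$ means that the highest homogeneous part of ${\mathcal P}$ annihilates $X{\mathcal I}[1]$ and $X{\mathcal I}[w]$. Here $X$ is an indeterminate with $\partial_rX=h^{-1}\Phi_rX$, adjoined to the field of Laurent series in $h$ with coefficients meromorphic near ${\mathcal O}$. The quotient $Z$ of these two elements then also satisfies an equation over $\Q$.
\end{proof}

\subsection{Change to the momentum variable}

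From now on $h$ is an indeterminate. Denote
\[
\theta=\sum_{j\ge0}h^j\theta_j=\partial_k^2S,\qquad \Theta=(\theta,\partial_k\theta,\partial_k^2\theta,\dots),\qquad D=\theta^{-1}\partial_k .
\]
Note that
\begin{equation}\label{theta}
\theta_0>0,\qquad \theta_j'=\partial_k^2\omega_j .
\end{equation}
An {\it expression of weight $d$} is a polynomial over $\Q$ in the symbols $h$, $\theta^{-1}$, $\partial_k^j\theta$, $\partial_k^jw$, $j\ge0$, that is homogeneous of degree $-d$ in $\Theta$. The operator $D$ raises the weight by one. We also give the variable $X_j$ the weight $j$, and we write ${\mathcal Q}={\mathcal Q}_{d_0}+\dots+{\mathcal Q}_{d_1}$, ${\mathcal Q}_{d_0}\ne0$, in the order of increasing weights.

\begin{proposition}\label{Pid}
There are expressions $\Lambda_d$ of weight $d$, divisible by $h^{d-d_1}$ for $d\geq d_1$, such that
\begin{equation}\label{Lam}
\Lambda(\Theta):=\sum_{d\ge d_0}\Lambda_d(\Theta)=0,\qquad \Lambda_{d_0}={\mathcal Q}_{d_0}(w,Dw,D^2w,\dots).
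\end{equation}
The first equality holds for power series in $h$, on an open set of points $(k,\tau)$.
\end{proposition}

\begin{proof}
Let $k_*(r,\tau,h)$ be the power series in $h$ that solves $\partial_kS(k_*)=r$. Define
\[
{\mathcal T}f=\partial_k\,\frac{f(k)-f(k_*)}{\partial_kS(k)-r}.
\]
The denominator is $k-k_*$ times an invertible series, so ${\mathcal T}f$ again has analytic coefficients. By \eqref{ibp}, ${\mathcal I}[f]=f(k_*){\mathcal I}[1]-h{\mathcal I}[{\mathcal T}f]$. Iterating, we find
\[
Z=\sum_{j\ge0}(-h)^j({\mathcal T}^jw)(k_*).
\]
The Taylor coefficients of ${\mathcal T}f$ at $k_*$ are linear combinations of those of $f$, with coefficients of weight one. Therefore $({\mathcal T}^jw)(k_*)$ is an expression of weight $j$ evaluated at $k_*$. Now make the formal substitution $r=\partial_kS(k,\tau,h)$. It turns $k_*$ into $k$ and $\partial_r$ into $D$. Collecting the terms of equal weight in ${\mathcal Q}(Z,DZ,\dots)=0$, we obtain \eqref{Lam}.
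\end{proof}

\section{Differential Galois approach to the mode equation}\label{S5}

Let $\bM$ be the field of meromorphic germs in $(k,\tau)$ at a point where \eqref{Lam} holds. In this section the derivation is $\partial_\tau$, and the word ``constant'' refers to it. Denote
\[
\bF=\C(M,M',M'',\dots),\qquad \bA=\bF(k,E)\subset\bM,\qquad \bF_0=\bF(k,h)\subset\bA((h)).
\]
The field $\bA$ is stable under $\partial_k$ and contains all $w_j$ and $\omega_j$. The aim of the section is the following statement.

\begin{proposition}\label{Pex}
For every $j\ge0$ the function $\partial_k^2\omega_j$ has a primitive in $\bA$.
\end{proposition}

We need three standard facts about an extension $\bL\subseteq\bL_1$ of differential fields of characteristic zero \cite{Kol68,Kol73,PS}.
\begin{itemize}
\item[(F1)] The field $\bL$ and the constants of $\bL_1$ are linearly disjoint over the constants of $\bL$.
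\item[(F2)] If $g\in\bL_1$, $g'\in\bL$, and $g'$ has no primitive in $\bL$, then $\bL(g)$ and $\bL$ have the same constants.
\item[(F3)] (Ostrowski.) Suppose that $\bL$ and $\bL_1$ have the same constants. If elements of $\bL_1$ with derivatives in $\bL$ are algebraically dependent over $\bL$, then a nontrivial linear combination of them with constant coefficients lies in $\bL$.
\end{itemize}
We also use the Picard--Vessiot theory \cite[Ch.~1]{PS} over $\bF_1=C\bF_0$, where $C$ is the algebraic closure of $\C(k,h)$. Namely, if the matrix of a linear system lies in the Lie algebra of a connected algebraic group $\Gamma$, then its Picard--Vessiot field is generated by a fundamental matrix $Y\in\Gamma$. The Galois group is a closed subgroup of $\Gamma(C)$ acting on $Y$ from the right. Its fixed field is $\bF_1$, and its dimension is the transcendence degree of $\bF_1(Y)$ over $\bF_1$.

\subsection{The Galois group}

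\begin{lemma}\label{LSL}
The Galois group of \eqref{mode} over $\bF_1$ is $SL_2(C)$.
\end{lemma}

\begin{proof}
Otherwise its identity component is solvable and fixes a line. Then there is a solution $\psi\ne0$ whose slope is algebraic over $\bF_0$. Homogenize the minimal polynomial of the slope and clear the denominators. This gives a form $R(X_1,X_2)$ of degree $d\ge1$, with coprime coefficients in $\bF[k,h]$, such that $R(\psi)=0$. Put ${\mathcal L}=(LX)\cdot\nabla_X$. The form $hR'+{\mathcal L}R$ also vanishes at $\psi$. Hence
\[
hR'+{\mathcal L}R=\lambda R,
\]
where $\lambda\in\bF[k,h]$ because the coefficients of $R$ are coprime. Write $R=R_0+hR_1+\cdots$ and $\lambda=\lambda_0+h\lambda_1+\cdots$. Then $R_0\ne0$ and ${\mathcal L}R_0=\lambda_0R_0$.

Choose linear forms $u_\pm$ over $\bA$ with determinant one and ${\mathcal L}u_\pm=\pm Eu_\pm$. On the forms of degree $d$ the operator ${\mathcal L}$ has the eigenbasis $u_+^{d-j}u_-^j$ with the eigenvalues $(d-2j)E$. Since $E\notin\bF(k)$, we have $\lambda_0=0$, and $d$ is even. The kernel of ${\mathcal L}$ is spanned by $H^{d/2}$, where
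\[
H=kX_1^2-2MX_1X_2-kX_2^2=\pm2Eu_+u_- .
\]
By Gauss's lemma, $R_0=\beta H^{d/2}$ with $0\ne\beta\in\bF[k]$.

Next, $R_0'+{\mathcal L}R_1=\lambda_1R_0$. We compare the coefficients of $(u_+u_-)^{d/2}$. This coefficient vanishes for ${\mathcal L}R_1$. It also vanishes for $((u_+u_-)^{d/2})'$, because the determinant of $u_\pm$ is constant. Thus $(\beta E^{d/2})'=\lambda_1\beta E^{d/2}$, that is,
\[
\lambda_1=\frac{\beta'}\beta+\frac d2\,\frac{MM'}{k^2+M^2}.
\]
If $n\ge0$ is the multiplicity of $k=iM$ as a root of $\beta$, then the right-hand side has the residue $-i(n+d/4)M'\ne0$ at $k=iM$. But $\lambda_1$ is a polynomial in $k$, a contradiction.
\end{proof}

\subsection{Dependence on the momentum}

The next lemma is a variant of \cite[Prop.~6.1]{CS}, see also \cite{Dre}. We prove it in the form in which it will be used.

\begin{lemma}\label{Lind}
Suppose that no $2\times2$ matrix $A$ over $\bF_0$ satisfies
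\begin{equation}\label{iso}
hA'=LA-AL+\partial_kL .
\end{equation}
Then $w,\partial_kw,\partial_k^2w,\dots$ are algebraically independent over the constants of any differential field $\Omega\supseteq\bA((h))$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $C_n=C[\epsilon]/(\epsilon^{n+1})$. We regard $\Gamma_n=SL_2(C_n)$ as a connected algebraic group over $C$. Consider the system
\[
hY'=(L+\epsilon\,\partial_kL)Y\pmod{\epsilon^{n+1}},
\]
with a fundamental matrix $Y=Y_0+\epsilon Y_1+\dots+\epsilon^nY_n\in\Gamma_n$ and the Galois group $G_n\subseteq\Gamma_n$. Its reduction $G_1$ modulo $\epsilon^2$ is the Galois group for $n=1$. By Lemma~\ref{LSL}, $G_1$ maps onto $SL_2(C)$. The kernel of this map is a subspace of $\mathfrak{sl}_2(C)$ invariant under the adjoint action. Hence it is zero or the whole space.

Suppose that the kernel is zero. Then $G_1$ is the graph of an algebraic cocycle of $SL_2(C)$ with values in $\mathfrak{sl}_2(C)$. By complete reducibility this cocycle is a coboundary. After multiplying $Y$ from the right by a constant matrix, we may therefore assume that $G_1=SL_2(C)$. Then $A=Y_1Y_0^{-1}$ is Galois invariant, so its entries lie in $\bF_1$, and it solves \eqref{iso}. Since $\bF_1$ is algebraic over $\bF_0$, the normalized field trace of $A$ is a solution over $\bF_0$. This contradicts the assumption.

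Thus $G_1=\Gamma_1$. The Lie algebra of $G_n$ then contains elements $X+O(\epsilon^2)$ and $\epsilon X+O(\epsilon^2)$ for every $X\in\mathfrak{sl}_2(C)$. Taking brackets, we get elements $\epsilon^jX+O(\epsilon^{j+1})$ for all $j$ and $X$. Hence $G_n=\Gamma_n$, and $Y$ is a generic point of $\Gamma_n$ over $C$.

Embed $\Omega$ and $\bF_1(Y)$ over $\bF_0$ in one differential field, for instance the field of fractions of their tensor product modulo a maximal differential ideal. Let $\widehat C$ be its field of constants. By (F1), $Y$ is generic over $\widehat C$ as well. The element $W=\sum_{j\le n}\epsilon^j\partial_k^jw/j!$ solves \eqref{ric} with $k+\epsilon$ in place of $k$. Therefore the derivative of the vector $Y^{-1}(1,W)^\top$ is a scalar multiple of this vector. One of its two components is invertible, and the ratio of the other one to it is constant. This means that $[1:W]=Y\cdot p$ for a point $p$ of the projective line over $\widehat C[\epsilon]/(\epsilon^{n+1})$. This projective line is a variety of dimension $n+1$ on which $\Gamma_n$ acts transitively. Consequently $[1:W]$ is its generic point, that is, $w,\dots,\partial_k^nw$ are algebraically independent over $\widehat C$.
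\end{proof}

\subsection{Proof of Proposition~\ref{Pex}. Case when \eqref{iso} is solvable}

Let $A$ solve \eqref{iso} over $\bF_0$. Introduce the column $\chi=(1,w)^\top$ and the row $\chi^*=(1,\tilde w)/(1+w\tilde w)$. By \eqref{ric} and the symmetry of $L$,
\[
\chi^*\chi=1,\qquad h\chi'=(L-\omega)\chi,\qquad h(\chi^*)'=-\chi^*(L-\omega).
\]
It follows that
\[
h(\chi^*A\chi)'=\chi^*(\partial_kL)\chi,\qquad h(\chi^*\partial_k\chi)'=\chi^*(\partial_kL)\chi-\partial_k\omega .
\]
Thus $\partial_k\omega$ has the primitive $h\chi^*(A\chi-\partial_k\chi)\in\bA((h))$. We differentiate once more in $k$ and compare the powers of $h$. \qed

\subsection{Proof of Proposition~\ref{Pex}. Case when \eqref{iso} is not solvable}

Let $\bK$ be the field of constants of $\bM$, and let $\bB=\bK\bA$. We claim that
\begin{equation}\label{claim}
\theta_j\in\bB\qquad\text{for all }j .
\end{equation}
The idea is that a transcendental primitive in \eqref{Lam} can be shifted by an arbitrarily large constant, and then only the term of lowest weight survives.

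Suppose that \eqref{claim} fails, and let $l$ be the least index with $\theta_l\notin\bB$. The $\bK$-vector space ${\mathcal V}=\{f\in\bM:f'\in\bB\}$ contains all $\partial_k^n\theta_j$, by \eqref{theta}. Choose elements $x_\iota\in{\mathcal V}$ whose classes form a basis of ${\mathcal V}/\bB$. By (F3) they are algebraically independent over $\bB$. Adjoin to $\bM$ independent constants $y_\iota$, and let $\pi:{\mathcal V}\to\bigoplus_\iota\bK y_\iota$ be the $\bK$-linear map with kernel $\bB$ such that $\pi(x_\iota)=y_\iota$. We apply $\pi$ to series in $h$ coefficientwise. Since $\bB$ is stable under $\partial_k$,
\[
\pi(\Theta)=h^l\Pi,\qquad \Pi=(\Pi_0,\Pi_1,\dots),\qquad \Pi_j\in\bK(y)[[h]],\qquad \Pi_0|_{h=0}=\pi(\theta_l)\ne0 .
\]

Let $\mu$ be one more indeterminate. The homomorphism of $\bB$-algebras $\bB[x]\to\bM(y)[[\mu]]$ given by $x_\iota\mapsto x_\iota+\mu y_\iota$ sends every $f\in{\mathcal V}$ to $f+\mu\pi(f)$. It extends to $\bB[x][1/\theta_0]$, and it fixes all $\partial_k^nw_j$. Applying it to the coefficients of \eqref{Lam}, we obtain $\Lambda(\Theta+\mu h^l\Pi)=0$. The substitution $\mu\mapsto h^l\mu$ is injective on $\bM(y)[[\mu,h]]$. Therefore $\Lambda(\Theta+\mu\Pi)=0$.

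Every coefficient of the last series in $h$ involves only finitely many $\Lambda_d$ and is a rational function of $\mu$. By homogeneity,
\[
0=\mu^{d_0}\Lambda(\Theta+\mu\Pi)=\sum_{d\ge d_0}\mu^{d_0-d}\Lambda_d(\Pi+\mu^{-1}\Theta).
\]
Since $\pi(\theta_l)\ne0$, the coefficients of every term on the right are regular at $\mu=\infty$. Evaluation there gives $\Lambda_{d_0}(\Pi)=0$. By \eqref{Lam} this reads ${\mathcal Q}_{d_0}(W_0,W_1,\dots)=0$, where $W_j$ is the sum of $\Pi_0^{-j}\partial_k^jw$ and a linear combination of lower derivatives of $w$ with coefficients in $\bK(y)((h))$. This triangular substitution is invertible and ${\mathcal Q}_{d_0}\ne0$. Hence $w,\partial_kw,\dots$ are algebraically dependent over the constants of $\Omega=\bM(y)((h))$. This contradicts Lemma~\ref{Lind}, and \eqref{claim} is proved.

It remains to pass from $\bB$ to $\bA$. Write $\theta_j=\sum c_nf_n/\sum c_ng_n$, where $f_n,g_n\in\bA$ and the $c_n\in\bK$ are linearly independent over the constants of $\bA$. If $\theta_j'=\partial_k^2\omega_j$ had no primitive in $\bA$, then by (F2) and (F1) the $c_n$ would be linearly independent over $\bA(\theta_j)$. Then $\theta_jg_n=f_n$ for all $n$, so $\theta_j\in\bA$, a contradiction. \qed

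\section{Proof of Theorems~\ref{T3} and \ref{T4}}\label{S6}

\subsection{Integration in finite terms}

We take $v=M^2$ as a local variable, so that $\partial_v=(v')^{-1}\partial_\tau$ and $E=\sqrt{z+v}$, where $z=k^2$. Denote by ${\mathcal Y}$ the space of finite sums
\begin{equation}\label{Y}
u=u_\infty+\sum_{p\in\C}u_p,\qquad u_\infty\in\C[v],\qquad u_p\in(v-p)^{-1/2}\,\C[(v-p)^{-1}].
\end{equation}
They are considered on a small interval that avoids the points $p$. Similar sums occur in the theory of superintegrable surfaces of revolution \cite{Val}.

\begin{lemma}\label{LY}
If $u\in\bF$ and $uE^{-3}\in\partial_v\bA$, then $u\in{\mathcal Y}$.
\end{lemma}

\begin{proof}
The automorphisms $E\mapsto-E$ and $k\mapsto-k$ of $\bA$ commute with $\partial_v$. Taking the part of the primitive that is odd in $E$ and even in $k$, we may assume that it is $G/E$ with $G\in\bF(z)$. Then
\begin{equation}\label{Geq}
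(z+v)\partial_vG-\tfrac12G=u .
\end{equation}
Let $z=-p$, with $p$ algebraic over $\bF$, be a pole of $G$ of order $n$ and with the leading coefficient $g$. If $p=v$, the left-hand side of \eqref{Geq} has a pole of order $n$ with the coefficient $-(n+\frac12)g$. If $p\ne v$ and $\partial_vp\ne0$, it has a pole of order $n+1$. Both are impossible, so $p\in\C$. We write
\[
G=\sum_{j\ge0}g_jz^j+\sum_p\sum_{j\ge1}g_{p,j}(z+p)^{-j},\qquad g_j,\,g_{p,j}\in\bF .
\]
For $j\ge1$ equation \eqref{Geq} gives
\[
\partial_vg_{j-1}=\tfrac12g_j-v\,\partial_vg_j,\qquad (v-p)\partial_vg_{p,j}-\tfrac12g_{p,j}=-\partial_vg_{p,j+1}.
\]
By descending induction on $j$, the $g_j$ are polynomials and $g_{p,j}\in(v-p)^{1/2}\C[(v-p)^{-1}]$. No logarithm appears, since $\partial_vg_{p,j+1}$ contains only negative powers of $v-p$. Finally, setting $z=-v$ in \eqref{Geq}, we get $u=-\frac12G|_{z=-v}\in{\mathcal Y}$.
\end{proof}

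\begin{lemma}\label{Lfg}
Let $f=v/v'$ and $g=1/f=2M'/M$. Then $f\in{\mathcal Y}$ and ${\mathcal N}g\in{\mathcal Y}$, where
\[
{\mathcal N}=\partial_v\,(2v^2\partial_v^2-v\partial_v+1),\qquad {\mathcal N}v^j=j(j-1)(2j-1)v^{j-1}.
\]
\end{lemma}

\begin{proof}
We have $\partial_k^2\omega_0\,d\tau=vE^{-3}d\tau=fE^{-3}dv$. Hence $f\in{\mathcal Y}$ by Proposition~\ref{Pex} and Lemma~\ref{LY}.

Equation \eqref{ric} implies $h\omega'+\omega^2=E^2+hM'$. Therefore $\omega_1=(M'-E')/(2E)$ and
\[
\omega_2=-\frac{\omega_1'+\omega_1^2}{2E}=-\Big(\frac{\omega_1}{2E}\Big)'-\frac{k^2M'^2}{8E^5}.
\]
Since $M'^2d\tau=\frac14g\,dv$, Proposition~\ref{Pex} with $j=2$ shows that
\[
g\,\partial_k^2(k^2E^{-5})=g\,(12E^{-5}-45vE^{-7}+35v^2E^{-9})\in\partial_v\bA .
\]
Modulo $\partial_v\bA$ we have $uE^{-n-2}\equiv\frac2nu_vE^{-n}$ for $u\in\bF$. Using this three times, we reduce the last expression to
\[
12gE^{-5}+(10v^2g_v-25vg)E^{-7}\equiv(4v^2g_{vv}-2vg_v+2g)E^{-5}\equiv\tfrac43({\mathcal N}g)E^{-3}.
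\]
It remains to apply Lemma~\ref{LY}.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{SS62}

Decompose $f=f_\infty+\sum_pf_p$ as in \eqref{Y}, and let $\Sigma$ be the finite set of points $p$ that occur in $f$ or in ${\mathcal N}g$. The function $g=1/f$ lies in the field generated over $\C(v)$ by the roots $\sqrt{v-p}$, $p\in\Sigma$. This field is the direct sum of the subspaces $\C(v)\prod_{p\in\Sigma_1}\sqrt{v-p}$, $\Sigma_1\subseteq\Sigma$, and ${\mathcal N}$ preserves each of them. The kernel of ${\mathcal N}$ is spanned by $1$, $v$, and $\sqrt v$. Since ${\mathcal N}g\in{\mathcal Y}$, the components of $g$ with $|\Sigma_1|\ge2$ vanish. Thus
\[
g=g_\infty+\sum_pg_p,\qquad g_\infty\in\C(v),\qquad g_p\in\sqrt{v-p}\,\C(v).
\]

A pole of a meromorphic function at a finite point remains a pole after the application of ${\mathcal N}$. At $v\ne0$ this is because the leading coefficient of ${\mathcal N}$ does not vanish, and at $v=0$ it follows from the formula for ${\mathcal N}v^j$. Hence $g_\infty$ has no finite poles, and $g_p$ has no finite poles other than $p$. Moreover, ${\mathcal N}g_p=O(|v|^{-1/2})$ at infinity, and the same formula gives $g_p=O(|v|^{1/2})$. Consequently,
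\begin{equation}\label{gp}
g_\infty\in\C[v],\qquad g_p\in(v-p)^{1/2}\,\C[(v-p)^{-1}].
\end{equation}

We now compare the components in $fg=1$. For indices $p,s\in\Sigma\cup\{\infty\}$ we find
\[
\sum_pf_pg_p=1,\qquad f_pg_s+f_sg_p=0\quad(p\ne s).
\]
If $f_p=0$, then $g_p=0$. For the remaining indices the ratios $g_p/f_p$ are pairwise opposite and not all zero. Hence there are at most two such indices.

Suppose that there are two, $p$ and $s$, with $p$ finite. Then $g_p=f_p/(f_p^2-f_s^2)$, as an identity between algebraic functions. As $v\to p$, we have $f_p\to\infty$ while $f_s$ is bounded, so $g_p\to0$. By \eqref{gp}, $g_p$ is a nonzero constant multiple of $\sqrt{v-p}$. On the other hand, $g_p\to0$ as $v\to s$. Indeed, if $s$ is finite, then $f_s\to\infty$ and $f_p$ is bounded. If $s=\infty$, then $f_p\to0$ and $f_s$ is a nonzero polynomial. This is a contradiction.

So there is only one index. By \eqref{Y}, \eqref{gp}, and $f_pg_p=1$, the function $g$ is then a constant or a constant multiple of $\sqrt{v-p}$. In both cases $(M'/M)^2=c+\kappa M^2$ with some constants $c,\kappa$. For $N=1/M$ this means $N'^2=cN^2+\kappa$. Since $N'\neq0$, we get $N''=cN$ on a subinterval of $I_0$.

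The interval $I_0$ was arbitrary. The case $M<0$ reduces to $M>0$ by the change $(\nu,m)\mapsto(-\nu,-m)$, and $N''=0$ on the intervals where $M$ is a nonzero constant. Thus the continuous function $(N''/N)'$ vanishes on a dense subset of $\{M\ne0\}$, and hence on all of it. On a component of $\{M\neq0\}$ the function $N$ solves $N''=cN$, so it is bounded near any finite endpoint. Therefore such an endpoint cannot be a zero of $M$, and the component is the whole interval $\phi(I)$. This proves (i)$\Rightarrow$(iii) and completes the proof of Theorem~\ref{T3}. \qed

\subsection{Proof of Theorem~\ref{T4}}

If $\ell=1$, we take $\phi=\ln t$. Then $M=e^{(1-q)\tau}$, and \eqref{CC} holds. If $\ell\ne1$, we take $\phi=t^{1-\ell}/(1-\ell)$. Then $\tau$ runs over a half-line, and
\[
M=\mathrm{const}\cdot|\tau|^\beta,\qquad \beta=\frac{\ell-q}{1-\ell},\qquad \frac{N''}N=\frac{\beta(\beta+1)}{\tau^2}.
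\]
Hence \eqref{CC} holds exactly when $\beta=0$ or $\beta=-1$, that is, when $q=\ell$ or $q=1$.

Let $\beta\ne0,-1$, and suppose that the pairs $(t,t_0)$ with a differentially algebraic tail do not form a null set. The kernels $K(r,\tau;b;\pm m)$ are real analytic on the connected set $|r|<\tau-b$. For a fixed ${\mathcal P}$, the pairs $(\tau,b)$ such that ${\mathcal P}[K]$ vanishes on an interval of $r$ therefore form a null set, unless ${\mathcal P}[K]\equiv0$. There are countably many ${\mathcal P}$ over $\Q$. By Lemma~\ref{Ltail}, each of the two kernels thus satisfies one nontrivial equation for all $r,\tau,b$. The definition of $K_n$ gives the scaling law
\[
K(r,\tau;b;\pm\lambda^{\beta+1}m)=\lambda K(\lambda r,\lambda\tau;\lambda b;\pm m),\qquad\lambda>0 .
\]
Since $\beta\ne-1$ and $m\ne0$, Lemma~\ref{Ltail} now yields statement (i) of Theorem~\ref{T3}. This contradicts the failure of \eqref{CC}. \qed

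\begin{remark}\label{Rex}
Outside the power type models exceptional masses do occur. By \eqref{G}, the kernels $K_\pm=K(r,\tau;b;\pm m)$ satisfy $(\partial_\tau\pm imM)K_\pm+\partial_rK_\mp=0$, and so
\[
(\partial_\tau^2-\partial_r^2+m^2M^2+imM')K_+=0 .
\]
Let $M=\tanh\tau$, $\tau>0$, which violates \eqref{CC}, and let $m=i$. Then the potential equals $-1$. Comparing the values on $r=\pm T$, we find
\[
K_+=\tfrac12(\partial_\tau-\partial_r+\tanh b)\,J_0\big(i\sqrt{T^2-r^2}\big).
\]
The kernel $K_-$ is obtained by a quadrature in $r$. Hence for $m=i$ the tail is differentially algebraic for all $t>t_0$.
\end{remark}

\end{document}
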